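\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\Lh}{L_1(\cM,\tau)_h}

\begin{document}

\title[A short solution of Luxemburg's problem]
{Extreme points under majorisation: a short solution of Luxemburg's problem
in finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L51; 46L10; 46E30}
\keywords{Extreme points; majorisation; spectral scales; convex order;
finite von Neumann algebras}

\begin{abstract}
Let $y$ be a self-adjoint integrable operator affiliated with a von Neumann
algebra which has a faithful normal tracial state $\tau$. Dauitbek, Huang and
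Sukochev determined the extreme points of the set $\Omega(y)$ of self-adjoint
operators majorised by $y$, and so settled a problem of Luxemburg. We give a
short, self-contained proof of their theorem. It rests on the following
criterion: $x\in\Omega(y)$ is extreme exactly when its spectral projection on
each component of the open set $\{c:\tau((x-c)_+)<\tau((y-c)_+)\}$ is zero or
an atom.
\end{abstract}

\maketitle

\section{Introduction}

The first problem in Luxemburg's 1967 paper \cite{Lux} can be put as follows.
\begin{quote}
Fix an integrable function $y$ on a finite measure space, and let $\Omega(y)$
consist of the functions which $y$ majorises in the sense of
Hardy--Littlewood--P\'olya. Which points of $\Omega(y)$ are extreme?
\end{quote}
On a finite set with counting measure, they are the permutations of $y$
\cite{HLP}. On an atomless space, they are the functions equimeasurable with
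$y$, by work of Ryff \cite{R65,R67} and Luxemburg \cite{Lux}. On a general
space other extreme points appear. The full answer was found by Dauitbek, Huang
and Sukochev \cite{DHS}, who obtained it for all von Neumann algebras with a
faithful normal finite trace. Huang and Sukochev \cite{HS} later built on
\cite{DHS} to treat infinite traces. The purpose of this paper is to give a
short proof of the theorem of \cite{DHS}.

Write $\Lh$ for the self-adjoint part of the noncommutative $L_1$-space of
$(\cM,\tau)$. For $x\in\Lh$, let $E^x$ be its spectral measure and $\lambda(x)$
its spectral scale. Put $\Omega(y)=\{z\in\Lh:z\prec y\}$. The definitions are
recalled in Section~\ref{s:prel}.

\begin{thm}[{\cite[Theorem 1.1]{DHS}}]\label{main}
Let $\tau$ be a faithful normal tracial state on a von Neumann algebra $\cM$,
and let $x,y\in\Lh$. For $x$ to be an extreme point of $\Omega(y)$, it is
necessary and sufficient that every $t\in(0,1)$ satisfy one of the following
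conditions, in which $r=\lambda(t;x)$:
\begin{enumerate}
\item[(1)] $\lambda(t;y)=r$;
\item[(2)] $\lambda(t;y)\ne r$, the projection $E^x\{r\}$ is an atom of $\cM$,
and
\[
\int_{\{s\,:\,\lambda(s;x)=r\}}\lambda(s;y)\,ds=r\,\tau(E^x\{r\}).
\]
\end{enumerate}
\end{thm}

These conditions are stated on $(0,1)$, but we shall work on the spectral axis.
For $z\in\Lh$ and $x\in\Omega(y)$, set
\[
\Phi_z(c)=\tau((z-c)_+),\qquad
U(x,y)=\{c\in\bR:\Phi_x(c)<\Phi_y(c)\}.
\]
The set $U(x,y)$ is open, so its connected components are open intervals. All
the operator theory we need goes into the next result. Theorem~\ref{main}
follows from it by an argument about two decreasing functions.

\begin{thm}\label{crit}
Let $\cM$, $\tau$ and $y$ be as above. An operator $x\in\Omega(y)$ is an
extreme point of $\Omega(y)$ if and only if
\begin{equation}\label{star}
E^x(J)\text{ is zero or an atom for every component $J$ of }U(x,y).
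\end{equation}
\end{thm}

Taking $\cM=L_\infty(X,\Sigma,\nu)$ gives a second form of the answer to
Luxemburg's question.

\begin{cor}\label{lux}
Let $x\prec y$ be real integrable functions on a probability space
$(X,\Sigma,\nu)$. Then $x$ is extreme in $\Omega(y)$ if and only if $x^{-1}(J)$
is a null set or an atom for every component $J$ of $U(x,y)$.
\end{cor}

\begin{rmk}
Let $X$ consist of two points with masses $\frac13$ and $\frac23$. Let $y$ take
the values $3$ and $0$ at these points, and let $x$ take the values $0$ and
$\frac32$. Then $x\prec y$, and $U(x,y)$ is the interval $(0,3)$, whose
preimage under $x$ is the second point. So $x$ is extreme, although it is not
equimeasurable with $y$.
\end{rmk}

Let us compare the two proofs. Necessity is proved in \cite{DHS} by showing
that $\lambda(x)$ is a step function where the majorisation is strict, and then
treating three cases according to the number of steps. This requires control of
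the spectral scales of the perturbed operators. We use the same kind of
trace-zero perturbation as \cite{R67,DHS}, but only once. Its spectral scale is
never computed, and it need not commute with $x$. Sufficiency in \cite{DHS}
rests on a study, by conditional expectations, of the equality case in Ky Fan's
maximum principle, and on a separate uniqueness result for equimeasurable
operators. Here the equality case is read off from the single identity
\eqref{id}, and it yields the spectral projections directly. We use no result
of \cite{DHS}, nor Ryff's theorem.

We close with the origins of our tools. The description of majorisation by the
functions $\Phi_z$ is classical \cite{HLP}; see \cite{Hiai,HN,HS} for
operators. Lemma~\ref{trace} is the familiar variational formula for the trace
of a positive part, and its equality case is a form of
\cite[Corollary 3.6]{DHS}. We prove both facts below. The components of
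$U(x,y)$ are the irreducible components of martingale transport theory
\cite{BJ,BNT}, taken for the distributions of $x$ and $y$. Testing extremality
separately on each region where the constraint is slack is also a known idea.
Kleiner, Moldovanu and Strack \cite{KMS21} (with simpler proofs in
\cite{KMS26}), Arieli, Babichenko, Smorodinsky and Yamashita \cite{ABSY}, and
Wang \cite{Wang} obtain local descriptions of this kind for convex sets of
monotone functions or of probability distributions. Those sets differ from
$\Omega(y)$: neither the atoms of $\cM$ nor noncommutativity enters into them.

\section{Preliminaries}\label{s:prel}

From now on, $\cM$ is a von Neumann algebra with identity $\mathbf 1$ and a
faithful normal tracial state $\tau$. Sums and products are taken in the
$*$-algebra of $\tau$-measurable operators. The space $L_1(\cM,\tau)$ is an
$\cM$-bimodule, and $\tau$ extends to a faithful positive linear functional on
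it, with $\tau(aw)=\tau(wa)$ for $a\in\cM$ and $w\in L_1(\cM,\tau)$ (see e.g.\
\cite{FK}). These facts and the spectral theorem are all that we assume. We
write $c$ for $c\mathbf 1$, $e^\perp$ for $\mathbf 1-e$, and $w_\pm$ for the
positive and negative parts of a self-adjoint $w$.

An \emph{atom} is a nonzero projection $p\in\cM$ whose only subprojections in
$\cM$ are $0$ and $p$. By the spectral theorem, every self-adjoint $w$ with
$w=pwp$ is then a real multiple of $p$.

The \emph{spectral scale} \cite{Petz} of $z\in\Lh$ is the real-valued,
non-increasing, right-continuous function
\[
\lambda(t;z)=\inf\{c\in\bR:\tau(E^z(c,\infty))\le t\},\qquad 0<t<1.
\]
We have $\lambda(t;z)>c$ exactly when $t<\tau(E^z(c,\infty))$. Hence, with $m$
denoting Lebesgue measure,
\begin{equation}\label{dist}
m\{t\in(0,1):\lambda(t;z)\in B\}=\tau(E^z(B))
\end{equation}
for all Borel sets $B\subset\bR$. In particular, $E^z(B)=0$ if and only if the
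set on the left is null. It also follows that
\[
\tau(z)=\int_0^1\lambda(t;z)\,dt,\qquad
\Phi_z(c)=\int_0^1(\lambda(t;z)-c)_+\,dt,
\]
so $\Phi_z$ is continuous. Finally, put
\[
K_z(s)=\int_0^s\lambda(t;z)\,dt,\qquad 0\le s\le1.
\]
The right derivative of $K_z$ at any $t\in(0,1)$ is $\lambda(t;z)$. We say that
$y$ \emph{majorises} $z$, and write $z\prec y$, when $K_z\le K_y$ and
$\tau(z)=\tau(y)$.

\section{Some technical results}\label{s:tech}

We begin with two standard lemmas.

\begin{lem}\label{trace}
Let $z\in\Lh$, let $c\in\bR$, and let $e\in\cM$ be a projection. Then
$\tau((z-c)e)\le\Phi_z(c)$, with equality if and only if
\begin{equation}\label{between}
E^z(c,\infty)\le e\le E^z[c,\infty).
\end{equation}
In that case $e$ commutes with $z$.
\end{lem}

\begin{proof}
With $w=z-c$, we have
\begin{equation}\label{id}
\tau(w_+)-\tau(we)=\tau(e^\perp w_+e^\perp)+\tau(ew_-e).
\end{equation}
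Both terms on the right are nonnegative. As $\tau$ is faithful, both vanish if
and only if $w_+^{1/2}e^\perp=0$ and $w_-^{1/2}e=0$. This means that
$e^\perp\le E^z(-\infty,c]$ and $e\le E^z[c,\infty)$, which is \eqref{between}.
Such an $e$ is the sum of $E^z(c,\infty)$ and a subprojection of $E^z\{c\}$, so
it commutes with $z$.
\end{proof}

\begin{lem}\label{dual}
For $z\in\Lh$, $s\in[0,1]$ and $c\in\bR$, we have
\[
K_z(s)\le\Phi_z(c)+cs .
\]
Equality holds if $s=\tau(E^z(c,\infty))$, if $s=\tau(E^z[c,\infty))$, or if
$0<s<1$ and $c=\lambda(s;z)$. Consequently, for $y\in\Lh$,
\begin{equation}\label{omega}
\Omega(y)=\{z\in\Lh:\tau(z)=\tau(y),\ \Phi_z\le\Phi_y\}.
\end{equation}
\end{lem}

\begin{proof}
The inequality reads
$\int_0^s(\lambda(t;z)-c)\,dt\le\int_0^1(\lambda(t;z)-c)_+\,dt$. In each of the
three listed cases, $\lambda(z)\ge c$ on $(0,s)$ and $\lambda(z)\le c$ on
$(s,1)$, so equality holds. Thus $\Phi_z(c)=\max_s(K_z(s)-cs)$ for all $c$, and
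$K_z(s)=\min_c(\Phi_z(c)+cs)$ for $0<s<1$. These two formulas give
\eqref{omega}.
\end{proof}

By Lemma~\ref{trace}, $\Phi_z(c)$ is a maximum of affine functions of $z$, so
\eqref{omega} shows that $\Omega(y)$ is convex. The next two propositions
together prove Theorem~\ref{crit}. In both, $y\in\Lh$.

\begin{prop}\label{nec}
Every extreme point $x$ of $\Omega(y)$ satisfies \eqref{star}.
\end{prop}

\begin{proof}
Let $J$ be a component of $U(x,y)$. It suffices to show that $p=E^x[a,b]$ is
zero or an atom for every compact interval $[a,b]\subset J$. Indeed, $E^x(J)$
is the supremum of an increasing sequence of such projections, and an
increasing sequence of atoms is constant.

By continuity and compactness, there is $\varepsilon>0$ such that
$\Phi_y-\Phi_x\ge\varepsilon$ on $L=[a-\varepsilon,b+\varepsilon]$. Suppose
that $p$ has a subprojection $q\ne0,p$ in $\cM$, and let $h$ be either of the
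operators
\[
\pm\varepsilon\big(\tau(p)q-\tau(q)p\big).
\]
Then $h=php\ne0$, $\tau(h)=0$ and $\|h\|\le\varepsilon$. We claim that
$\Phi_{x+h}\le\Phi_y$.

If $c\in L$, then Lemma~\ref{trace} with $e=E^{x+h}(c,\infty)$ gives
\[
\Phi_{x+h}(c)=\tau((x-c)e)+\tau(he)\le\Phi_x(c)+\varepsilon\le\Phi_y(c).
\]
Let $c\notin L$. The operators $x$ and $x+h$ commute with $p$ and agree on
$p^\perp$. Their parts $xp$ and $xp+h$ in $p\cM p$ have the same trace, and
their spectra in $p\cM p$ lie in $L$. Since $r\mapsto(r-c)_+$ is affine on $L$,
we get $\Phi_{x+h}(c)=\Phi_x(c)\le\Phi_y(c)$.

By \eqref{omega}, both $x+h$ and $x-h$ belong to $\Omega(y)$. This contradicts
the extremality of $x$.
\end{proof}

\begin{prop}\label{suf}
If $x\in\Omega(y)$ satisfies \eqref{star}, then $x$ is an extreme point of
$\Omega(y)$.
\end{prop}

\begin{proof}
Let $x=\frac12(z+z')$ with $z,z'\in\Omega(y)$. We shall show that
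\begin{equation}\label{goal}
E^z(c,\infty)\le E^x(c,\infty)\le E^z[c,\infty)\qquad\text{for all }c\in\bR.
\end{equation}
Replacing $c$ by $c+\frac1n$ and letting $n\to\infty$ then gives
$E^z(c,\infty)=E^x(c,\infty)$ for all $c$, so that $z=x=z'$.

First let $c\notin U(x,y)$, and let $e$ be $E^x(c,\infty)$ or $E^x[c,\infty)$.
By Lemma~\ref{trace} and \eqref{omega},
\[
\tau((z-c)e)\le\Phi_z(c)\le\Phi_y(c)=\Phi_x(c)=\tau((x-c)e).
\]
The same holds for $z'$. Since $z+z'=2x$, there is equality throughout, and
Lemma~\ref{trace} yields
\begin{equation}\label{cut}
\tau(ze)=\tau(xe),\qquad ez=ze,\qquad E^z(c,\infty)\le e\le E^z[c,\infty).
\end{equation}
In particular, \eqref{goal} holds at $c$.

Now let $c$ lie in a component $(\alpha,\beta)$ of $U(x,y)$, where
$-\infty\le\alpha<\beta\le\infty$. Write $\mathbf 1=p_-+p+p_+$ with
\[
p_-=E^x(-\infty,\alpha],\qquad p=E^x(\alpha,\beta),\qquad
p_+=E^x[\beta,\infty),
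\]
where $p_-=0$ if $\alpha=-\infty$ and $p_+=0$ if $\beta=\infty$. A finite
endpoint of $(\alpha,\beta)$ is outside $U(x,y)$, so \eqref{cut} applies to
$e=p_-^\perp$ at $\alpha$ and to $e=p_+$ at $\beta$. Together with
$\tau(z)=\tau(x)$, this shows that $p$ commutes with $z$, that
$\tau(zp)=\tau(xp)$, and that
\[
p_-\le E^z(-\infty,\alpha],\qquad p_+\le E^z[\beta,\infty).
\]
By \eqref{star}, $zp$ and $xp$ are multiples of $p$. They have the same trace,
so $zp=xp$. As $\alpha<c<\beta$, we conclude that
\[
E^z(c,\infty)=E^z(c,\infty)p+p_+=E^x(c,\infty)p+p_+=E^x(c,\infty).
\]
So \eqref{goal} holds at $c$ in this case too.
\end{proof}

\section{Proof of the main result}

It remains to translate \eqref{star} into the language of spectral scales.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $f=\lambda(x)$ and $g=\lambda(y)$.

``$\Rightarrow$''. Let $x$ be an extreme point of $\Omega(y)$. Then
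\eqref{star} holds by Proposition~\ref{nec}. For $c\notin U(x,y)$ we have
$\Phi_y(c)=\Phi_x(c)$, so Lemma~\ref{dual} gives
\begin{equation}\label{squeeze}
K_x(s)\le K_y(s)\le\Phi_x(c)+cs,\qquad 0\le s\le1.
\end{equation}
Fix $t\in(0,1)$ and put $r=f(t)$.

Suppose that $r\notin U(x,y)$, and take $c=r$ in \eqref{squeeze}. The outer
terms agree at $s=t$ by Lemma~\ref{dual}, and both have right derivative $r$
there. Hence so does $K_y$. That is, $g(t)=r$, and (1) holds.

Suppose instead that $r$ lies in a component $J=(\alpha,\beta)$ of $U(x,y)$.
Let $V\subset J$ be an open interval containing $r$. Since $f$ is
right-continuous, $f^{-1}(V)$ has positive measure, so $E^x(V)\ne0$ by
\eqref{dist}. By \eqref{star}, $E^x(J)$ is an atom and $E^x(V)=E^x(J)$.
Shrinking $V$ to $\{r\}$, we find that $E^x\{r\}=E^x(J)$ is an atom.

By \eqref{dist}, the interval $f^{-1}\{r\}$ therefore has the same endpoints as
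$f^{-1}(J)$, namely
\[
s_1=\tau(E^x[\beta,\infty)),\qquad s_2=\tau(E^x(\alpha,\infty)).
\]
We have $K_x(s_1)=K_y(s_1)$. Indeed, if $\beta=\infty$, then $s_1=0$; otherwise
the outer terms of \eqref{squeeze} agree for $c=\beta$ and $s=s_1$, by
Lemma~\ref{dual}. Likewise $K_x(s_2)=K_y(s_2)$: either $\alpha=-\infty$ and
$s_2=1$, or we use \eqref{squeeze} with $c=\alpha$. Hence
\[
\int_{s_1}^{s_2}g\,dm=\int_{s_1}^{s_2}f\,dm=r\,\tau(E^x\{r\}).
\]
Thus (2) holds whenever (1) fails.

``$\Leftarrow$''. Consider the level sets of $f$ which contain a point where
$f\ne g$. By (2) and \eqref{dist}, they are disjoint intervals of positive
length, so they form an at most countable family $\{I_n\}$. Let $r_n$ be the
value of $f$ on $I_n$. By (2), $E^x\{r_n\}$ is an atom and $r_n$ is the mean of
$g$ over $I_n$. Outside $\bigcup_nI_n$ we have $f=g$. It follows that
$\tau(x)=\tau(y)$ and that, for all $c\in\bR$,
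\begin{equation}\label{sum}
\Phi_y(c)-\Phi_x(c)=\sum_n\left[\int_{I_n}(g-c)_+\,dm
-\Big(\int_{I_n}(g-c)\,dm\Big)_+\right].
\end{equation}
Every term is nonnegative, so $x\in\Omega(y)$ by \eqref{omega}.

The $n$th term of \eqref{sum} vanishes unless $g-c$ takes both signs on $I_n$,
that is, unless $c$ belongs to the open interval
\[
J_n=\Big(\inf_{I_n}g,\ \sup_{I_n}g\Big).
\]
So the $J_n$ cover $U(x,y)$. They are pairwise disjoint because $g$ is
non-increasing. Hence any component $J$ of $U(x,y)$ lies in a single $J_n$.

If $t$ is to the left of $I_n$, then $f(t)$ is either $g(t)$ or the mean of $g$
over some $I_k$ to the left of $I_n$. In both cases $f(t)\ge\sup_{I_n}g$. In
the same way, $f(t)\le\inf_{I_n}g$ for $t$ to the right of $I_n$. So $f$ takes
no value in $J\setminus\{r_n\}$, and \eqref{dist} gives
$E^x(J)\le E^x\{r_n\}$. As $E^x\{r_n\}$ is an atom, \eqref{star} holds, and $x$
is extreme by Proposition~\ref{suf}.
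\end{proof}

\begin{thebibliography}{99}

\bibitem{ABSY}
I. Arieli, Y. Babichenko, R. Smorodinsky and T. Yamashita,
\emph{Optimal persuasion via bi-pooling},
Theor. Econ. \textbf{18} (2023), 15--36.

\bibitem{BJ}
M. Beiglb\"ock and N. Juillet,
\emph{On a problem of optimal transport under marginal martingale constraints},
Ann. Probab. \textbf{44} (2016), 42--106.

\bibitem{BNT}
M. Beiglb\"ock, M. Nutz and N. Touzi,
\emph{Complete duality for martingale optimal transport on the line},
Ann. Probab. \textbf{45} (2017), 3038--3074.

\bibitem{DHS}
D. Dauitbek, J. Huang and F. Sukochev,
\emph{Extreme points of the set of elements majorised by an integrable
function: Resolution of a problem by Luxemburg and of its noncommutative
counterpart}, Adv. Math. \textbf{365} (2020), 107050; arXiv:1904.06068
(whose numbering we follow).

\bibitem{FK}
T. Fack and H. Kosaki,
\emph{Generalized $s$-numbers of $\tau$-measurable operators},
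Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{HLP}
G. H. Hardy, J. E. Littlewood and G. P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Hiai}
F. Hiai,
\emph{Majorization and stochastic maps in von Neumann algebras},
J. Math. Anal. Appl. \textbf{127} (1987), 18--48.

\bibitem{HN}
F. Hiai and Y. Nakamura,
\emph{Closed convex hulls of unitary orbits in von Neumann algebras},
Trans. Amer. Math. Soc. \textbf{323} (1991), 1--38.

\bibitem{HS}
J. Huang and F. Sukochev,
\emph{Alberti--Uhlmann problem on Hardy--Littlewood--P\'olya majorization},
Comm. Math. Phys. \textbf{383} (2021); arXiv:2004.03197.

\bibitem{KMS21}
A. Kleiner, B. Moldovanu and P. Strack,
\emph{Extreme points and majorization: economic applications},
Econometrica \textbf{89} (2021), 1557--1593.

\bibitem{KMS26}
A. Kleiner, B. Moldovanu and P. Strack,
\emph{Extreme points and majorization},
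Cowles Foundation Discussion Paper 2492 (2026).

\bibitem{Lux}
W. A. J. Luxemburg,
\emph{Rearrangement-invariant Banach function spaces},
Queen's Papers in Pure and Appl. Math. \textbf{10} (1967), 83--144.

\bibitem{Petz}
D. Petz,
\emph{Spectral scale of self-adjoint operators and trace inequalities},
J. Math. Anal. Appl. \textbf{109} (1985), 74--82.

\bibitem{R65}
J. V. Ryff,
\emph{Orbits of $L^1$-functions under doubly stochastic transformations},
Trans. Amer. Math. Soc. \textbf{117} (1965), 92--100.

\bibitem{R67}
J. V. Ryff,
\emph{Extreme points of some convex subsets of $L^1(0,1)$},
Proc. Amer. Math. Soc. \textbf{18} (1967), 1026--1034.

\bibitem{Wang}
X. Wang,
\emph{Convex order and moment persuasion}, preprint (2026), arXiv:2609.13696.

\end{thebibliography}

\end{document}
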